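\documentclass[12pt,reqno,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A short proof of factorization in independent sums]
{A short proof of the factorization theorem for independent sums of Haar system Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


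\begin{abstract}
Let $Y$ be a Haar system Hardy space in which the Rademacher sequence is weakly null. Konstantos and Speckhofer showed that the independent sum $Y_\omega$ has the primary factorization property and that its canonical basis has the factorization property. We give a short, self-contained proof. Random signs, placed on a nested sequence of dyadic partitions, take an arbitrary operator directly to a scalar. A diagonal with entries of both signs is handled by the choice of the partitions and by one multiplier with entries $0,\pm1$. The factorization constant for operators with $\delta$-large diagonal improves from $4/\delta$ to $2/\delta$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This note concerns factorization of the identity on independent sums of Haar system Hardy spaces. Let $T$ belong to the algebra $\mathcal{B}(E)$ of bounded operators on a Banach space $E$. The identity \emph{factors through $T$} if $\Id=ATB$ for some $A,B\in\mathcal{B}(E)$. It does so \emph{with constant $C^+$} if, for each $C'>C$, the factors can be chosen with $\|A\|\|B\|\le C'$. Two properties of this kind have been studied extensively.

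\begin{dfn}
The space $E$ has the \emph{primary factorization property} if, for each $T\in\mathcal{B}(E)$, the identity factors through at least one of $T$ and $\Id-T$.
\end{dfn}

This property is a standard step towards proving that $E$ is primary. By an observation of D.~Dosev and W.~B.~Johnson~\cite{DJ}, it also implies that the set $\mathcal{M}_E$ of operators through which the identity does not factor is the largest proper ideal of $\mathcal{B}(E)$.

\begin{dfn}
Let $(e_j)$ be a Schauder basis of $E$ with coordinate functionals $(e_j^*)$, and let $\delta>0$. An operator $T$ has \emph{$\delta$-large diagonal} if $|e_j^*(Te_j)|\ge\delta$ for all $j$, and \emph{$\delta$-large positive diagonal} if $e_j^*(Te_j)\ge\delta$ for all $j$. The basis has the \emph{factorization property} if the identity factors through each operator that has $\delta$-large diagonal for some $\delta>0$.
\end{dfn}

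R.~Lechner and T.~Speckhofer~\cite{LS} established both properties for Haar system Hardy spaces in which the Rademacher sequence is weakly null. These include $L^p$, $1\le p<\infty$, and dyadic $H^1$. K.~Konstantos and P.~Motakis~\cite{KM} did the same for the space $R^p_\omega$, $1<p<\infty$, of J.~Bourgain, H.~P.~Rosenthal and G.~Schechtman~\cite{BRS}. Konstantos and Speckhofer~\cite{KS} then introduced the analogue $Y_\omega$ of $R_\omega^p$ over an arbitrary Haar system Hardy space $Y$ and proved the theorem below, with $4/\delta$ in place of $2/\delta$. Spaces of higher ordinal index are treated in~\cite{KM2,KMS}.

\begin{thm}\label{thm:main}
Let $Y$ be a Haar system Hardy space in which the Rademacher sequence is weakly null, and let $T\in\mathcal{B}(Y_\omega)$.
\begin{enumerate}[(i)]
\item The identity factors through $T$ or through $\Id-T$ with constant $2^+$.
\item If $T$ has $\delta$-large positive diagonal with respect to the canonical basis, then the identity factors through $T$ with constant $(1/\delta)^+$.
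\item If $T$ has $\delta$-large diagonal, then the identity factors through $T$ with constant $(2/\delta)^+$. In the Hardy case of Definition~\ref{dfn:Y}, it does so with constant $(1/\delta)^+$.
\end{enumerate}
Hence $Y_\omega$ has the primary factorization property, its canonical basis has the factorization property, and $\mathcal{M}_{Y_\omega}$ is the largest proper ideal of $\mathcal{B}(Y_\omega)$.
\end{thm}

The proof in~\cite{KS} is the only earlier one we know in this generality. It diagonalizes the operator using a finite-dimensional theorem from~\cite{Sp}, stabilizes the diagonal within each component of $Y_\omega$, and then stabilizes it across components. Part~(iii) takes a fourth reduction. That step uses a quantitative Gamlen--Gaudet construction from~\cite{Sp}, the completion of almost faithful Haar systems from~\cite{LS}, and separate norm estimates for the operators attached to such systems.

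Our proof uses no outside results beyond basic measure theory and probability. Three changes make it short.
\begin{itemize}
\item We begin by taking a limit over the components. This leaves a single bilinear form and identifies the scalar in advance, so one construction replaces the first three reductions.
\item We run the construction along arbitrary dyadic partitions rather than full levels of the Haar system. Intervals on which the diagonal has the wrong sign can then be kept, because they have small total measure. Almost faithful systems never appear.
\item We obtain the embeddings and projections on $Y_\omega$ by restricting operators on $Y$.
\end{itemize}

Several ingredients come from earlier work. Diagonalization by random signs and second moments is due to Lechner~\cite{L}. For consecutive full levels, Lemma~\ref{lem:random} is Speckhofer's estimate~\cite[Lemma~3.1]{Sp}; see also~\cite{LMMS1} for random faithful systems. Proposition~\ref{pro:AB} is \cite[Proposition~7.1]{LS}, stated here in the substitution language of~\cite{KM2,KMS}. Section~\ref{sec:projections} reproves \cite[Lemma~4.3 and Theorem~4.6]{KS}, and we separate different components by weak convergence as in~\cite{KS}. Limits of averaged diagonals name the scalar in advance in~\cite{LS,LMMS2} and also appear in~\cite{AA}. In Section~\ref{sec:signs}, the set of points covered infinitely often goes back to J.~L.~B.~Gamlen and R.~J.~Gaudet~\cite{GG}. The choice of partitions there is an instance of the approximation of cluster points along bounded stopping times~\cite{AEI}.

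Sections~\ref{sec:prelim}--\ref{sec:projections} set up the spaces and the operators we need. Section~\ref{sec:scalar} contains the reduction to a scalar and proves parts (i) and (ii) of Theorem~\ref{thm:main}. Part (iii) is proved in Section~\ref{sec:signs}.

\section{Preliminaries}\label{sec:prelim}

This section defines Haar system Hardy spaces and faithful Haar systems, and proves the norm estimates for them.

\subsection{Notation and basic definitions}
Scalars are real. We write $\D$ for the set of half-open dyadic subintervals of $[0,1)$, $\D_n$ for those of length $2^{-n}$, and $\D_{\le n}=\D_0\cup\dots\cup\D_n$. The Haar function $h_I$ equals $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere. The Rademacher functions are $r_n=\sum_{I\in\D_n}h_I$, $n\ge0$. Put
\[
H=\spn\{\chi_I\}_{I\in\D},\qquad H_0=\spn\{h_I\}_{I\in\D},\qquad Y_n=\spn\{h_I\}_{I\in\D_{\le n}},
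\]
and $\langle f,g\rangle=\int_0^1fg$. The \emph{Haar support} of $\sum a_Kh_K\in H_0$ is $\{K:a_K\neq0\}$. A \emph{layer} is an element of $H_0$ whose Haar support consists of pairwise disjoint intervals. A \emph{block} is a layer with values in $\{0,\pm1\}$.

\subsection{Haar system Hardy spaces}
Let $\|\cdot\|_X$ be a norm on $H$ such that $\|\chi_{[0,1)}\|_X=1$ and $\|f\|_X$ depends only on the distribution of $|f|$. If $f,g\in H$ and $\F$ is a $\sigma$-algebra generated by finitely many members of $H$, then
\begin{equation}\label{eq:X}
\|f\|_X\le\|g\|_X\ \text{ whenever }|f|\le|g|,\qquad\text{and}\qquad\|\E^{\F}f\|_X\le\|f\|_X.
\end{equation}
For the first inequality, $f$ is a convex combination of step functions of modulus $|g|$. For the second, $\E^\F f$ is the average of the functions obtained from $f$ by permuting the intervals of $\D_k$ within the atoms of $\F$, for a large $k$.

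\begin{dfn}\label{dfn:Y}
For finite families $z=(z_i)$ of real numbers, fix one of the two formulas
\[
\rho(z)=\Bigl|\sum_iz_i\Bigr|\quad(\text{\emph{ordinary case}}),\qquad
\rho(z)=\operatorname*{ave}_{\pm}\Bigl|\sum_i\pm z_i\Bigr|\quad(\text{\emph{Hardy case}}),
\]
where the average runs over all choices of signs. For $x=\sum a_Kh_K\in H_0$, define $Sx=\rho((a_Kh_K)_K)$ pointwise and put $\|x\|_Y=\|Sx\|_X$. The completion $Y$ of $H_0$ in this norm is a \emph{Haar system Hardy space}.
\end{dfn}

These are the spaces $X_0(\mathbf r)$ of~\cite{LS,KS}, with $\mathbf r$ constant in the ordinary case and independent in the Hardy case. In the ordinary case, $Sx=|x|$. In the Hardy case, $\rho$ is convex and even in each variable, hence non-decreasing in each $|z_i|$. In both cases $\rho$ ignores zero entries and the order of the entries. Therefore
\begin{equation}\label{eq:layers}
S(u_1+\dots+u_m)=\rho(u_1,\dots,u_m)
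\end{equation}
whenever $u_1,\dots,u_m$ are layers with pairwise disjoint Haar supports.

\begin{lem}\label{lem:blocks}
If $f$ is a block vanishing outside $L\in\D$, then $\langle f,\cdot\rangle$ extends to a bounded functional on $Y$, and
\[
\|f\|_Y\le\|\chi_L\|_X,\qquad\|f\|_{Y^*}\le|L|/\|\chi_L\|_X.
\]
In particular, $H_0\subset Y^*$, and every block has norm at most $1$ in both $Y$ and $Y^*$.
\end{lem}

\begin{proof}
The first estimate holds because $Sf=|f|\le\chi_L$. For $x\in H_0$ we have $|\langle f,x\rangle|\le\int_LSx$. This is clear in the ordinary case. In the Hardy case, let $u$ be the part of the Haar expansion of $x$ indexed by the Haar support of $f$; then $\langle f,x\rangle=\langle f,u\rangle$ and $|u|=Su\le Sx$. Finally, \eqref{eq:X} with $\F=\sigma(\chi_L)$ gives $|L|^{-1}\bigl(\int_LSx\bigr)\|\chi_L\|_X\le\|Sx\|_X$.
\end{proof}

\subsection{Faithful Haar systems}
By a \emph{partition} we mean a finite partition of $[0,1)$ into dyadic intervals. Its \emph{mesh} is the length of its longest interval. We write $\cP\prec\cP'$ if each interval of $\cP'$ is strictly contained in an interval of $\cP$. Given $\cP$, this holds for every $\cP'$ of sufficiently small mesh.

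\begin{dfn}
Let $\cP_0\prec\cP_1\prec\cdots$ be a finite or infinite sequence of partitions. A \emph{chain} over these partitions is a sequence of functions
\[
\xi_j=\sum_{K\in\cP_j}\theta_Kh_K,\qquad\theta_K\in\{\pm1\}.
\]
\end{dfn}

No interval belongs to two of the $\cP_j$. On each $K\in\cP_j$, the functions $\xi_0,\dots,\xi_{j-1}$ are constant, while $\xi_j$ takes opposite values on the two halves of $K$. Hence $(\xi_j)$ has the same joint distribution as $(r_j)$.

Every element of $H_0$ is a function of finitely many $r_j$. Let $B$ be the linear map that substitutes $\xi_j$ for $r_j$. For $I\in\D_j$ and $i<j$, let $r_i(I)$ be the value of $r_i$ on $I$. Then
\begin{equation}\label{eq:bI}
b_I:=Bh_I=\xi_j\cdot\chi_{[\xi_i=r_i(I)\text{ for all }i<j]}.
\end{equation}
We call $(b_I)$ the \emph{faithful Haar system} of the chain; for a chain $(\xi_j)_{j=0}^n$ it is indexed by $\D_{\le n}$. It has the same joint distribution as $(h_I)$. For $I\in\D_j$, the function $b_I$ is a block with Haar support in $\cP_j$, and different $b_I$ have disjoint Haar supports.

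\begin{pro}\label{pro:AB}
For an infinite chain, $B$ extends to an isometry of $Y$ into itself. There is a contraction $A$ on $Y$ such that $AB=\Id$ and
\begin{equation}\label{eq:adjoint}
\langle f,Ax\rangle=\langle Bf,x\rangle,\qquad f\in H_0,\ x\in Y.
\end{equation}
If $x\in Y_k$, then $BAx=\E^\F x$, where $\F=\sigma(\xi_0,\dots,\xi_k)$.
\end{pro}

\begin{proof}
By \eqref{eq:layers}, $SBx$ and $Sx$ have the same distribution for $x\in H_0$, so $B$ is isometric. On $H_0$, define
\[
Ax=\sum_{I\in\D}\frac{\langle b_I,x\rangle}{|I|}h_I.
\]
Let $x=\sum a_Kh_K\in Y_k$. Only $I\in\D_{\le k}$ contribute to $Ax$, since $\cP_j$ has mesh at most $2^{-j}$. The constant function and the $b_I$, $I\in\D_{\le k}$, form an orthogonal basis of the $\F$-measurable functions, and $\langle b_I,b_I\rangle=|I|$. This gives $BAx=\E^\F x$, as well as $AB=\Id$ and \eqref{eq:adjoint} on $H_0$.

By \eqref{eq:X} and the isometry of $B$, it remains to show that $S(\E^\F x)\le\E^\F Sx$. In the ordinary case this is the triangle inequality. In the Hardy case, put $u_j=\sum_{K\in\cP_j}a_Kh_K$. Then $\E^\F u_j=\sum_{I\in\D_j}|I|^{-1}\langle b_I,x\rangle b_I$ for $j\le k$. These functions are layers with disjoint Haar supports, and their sum is $\E^\F x$. By \eqref{eq:layers}, Jensen's inequality and the monotonicity of $\rho$,
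\[
S(\E^\F x)=\rho(\E^\F u_0,\dots,\E^\F u_k)\le\E^\F\rho(u_0,\dots,u_k)\le\E^\F Sx.\qedhere
\]
\end{proof}

\section{Independent sums of Haar system Hardy spaces}\label{sec:sums}

We now define $Y_\omega$ and record the one consequence of the Rademacher hypothesis that we use.

Put $k_n=n(n+1)/2$ and $\tau_n=\{k_n,\dots,k_n+n\}$. The sets $\tau_0,\tau_1,\dots$ are consecutive and partition the non-negative integers. Let
\[
(V_nf)(s)=f(2^{k_n}s\bmod1).
\]
This is the operator $B$ of the chain $(r_{k_n+j})_{j\ge0}$. It preserves $\langle\cdot,\cdot\rangle$, and Proposition~\ref{pro:AB} gives
\begin{equation}\label{eq:V}
\|V_nf\|_Y=\|f\|_Y,\qquad\|V_nf\|_{Y^*}\le\|f\|_{Y^*},\qquad f\in H_0.
\end{equation}

\begin{dfn}
Let $\D_\omega=\{(n,I):n\ge0,\ I\in\D_{\le n}\}$, and put $h_I^n=V_nh_I$ for $(n,I)\in\D_\omega$. The \emph{independent sum} $Y_\omega$ is the closure in $Y$ of $H_\omega=\spn\{h_I^n\}_{(n,I)\in\D_\omega}$.
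\end{dfn}

In~\cite{KS}, the $\tau_n$ may be any disjoint sets with $n+1$ elements. Each choice yields blocks $h_I^n$ with disjoint Haar supports and the same joint distribution. By \eqref{eq:layers}, all choices give isometrically equivalent systems.

The component $H^n_\omega=V_nY_n$ consists of the mean-zero functions of $(r_k)_{k\in\tau_n}$. Suppose that $\F_n\subset\sigma(r_k:k\in\tau_n)$ for $0\le n\le m$, and let $\F$ be generated by $\F_0,\dots,\F_m$. By independence,
\begin{equation}\label{eq:indep}
\E^\F x=\E^{\F_n}x,\qquad x\in H^n_\omega,\ 0\le n\le m.
\end{equation}

\begin{lem}\label{lem:weak}
Suppose that $(r_n)$ is weakly null in $Y$, and let $f\in H_0$. Then $V_Nf\to0$ weakly in $Y$, and $\langle V_Nf,y\rangle\to0$ for every $y\in Y$.
\end{lem}

\begin{proof}
We may take $f=h_K$ with $K\in\D_k$. Then $f=(\xi+\xi')/2$, where $\xi=r_k$ and $\xi'=2h_K-r_k$ both have the form $\sum_{L\in\D_k}\pm h_L$. The sequences $(V_N\xi)_N$ and $(V_N\xi')_N$ are chains over the partitions $\D_{k_N+k}$. By Proposition~\ref{pro:AB}, each is an isometric image of $(r_N)$, so each is weakly null. For the second claim, $(V_Nf)_N$ is bounded in $Y^*$, and $\langle V_Nf,y\rangle=0$ for large $N$ when $y\in H_0$.
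\end{proof}

\section{Embeddings and projections on \texorpdfstring{$Y_\omega$}{Y omega}}\label{sec:projections}

This section provides two kinds of contractions on $Y_\omega$. The first stops the Haar expansion in each component.

\begin{lem}\label{lem:stop}
Let $\cT\subset\D_\omega$ be such that $(n,I)\in\cT$ and $I\subset J\in\D$ imply $(n,J)\in\cT$. Then $Q_\cT h_I^n=\chi_\cT(n,I)h_I^n$ defines a contraction on $Y_\omega$. In the Hardy case, every diagonal operator with entries in $[-1,1]$ is a contraction on $Y_\omega$.
\end{lem}

\begin{proof}
The Hardy case follows from \eqref{eq:layers} and the monotonicity of $\rho$. In the ordinary case, let $\F_n=\sigma(h_I^n:(n,I)\in\cT)$. List these generators in order of decreasing $|I|$. Each of them bisects one atom of the $\sigma$-algebra generated by its predecessors. Together with the constant function, they therefore span the $\F_n$-measurable functions, so $Q_\cT=\E^{\F_n}$ on $H_\omega^n$. By \eqref{eq:indep}, $Q_\cT$ is a conditional expectation on $H^0_\omega+\dots+H^m_\omega$ for each $m$. Now apply \eqref{eq:X}.
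\end{proof}

Order $\D_\omega$ by increasing $n$, then by decreasing $|I|$, then from left to right. Lemma~\ref{lem:stop} applies to the initial segments of this order. Hence $(h_I^n)$ is a monotone Schauder basis of $Y_\omega$, the \emph{canonical basis}, with coordinate functionals $|I|^{-1}\langle h_I^n,\cdot\rangle$.

The second kind is obtained by concatenating finite chains.

\begin{pro}\label{pro:transfer}
Let $N(0)<N(1)<\cdots$. For each $n\ge0$, let $(\xi_j^n)_{j=0}^n$ be a chain contained in $Y_{N(n)}$, with faithful Haar system $(b_I^n)_{I\in\D_{\le n}}$. Put $e_I^n=V_{N(n)}b_I^n$. Then there are contractions $A,B$ on $Y_\omega$ such that
\[
Bh_I^n=e_I^n,\qquad\langle h_I^n,Ax\rangle=\langle e_I^n,x\rangle,\qquad(n,I)\in\D_\omega,\ x\in Y_\omega.
\]
\end{pro}

\begin{proof}
Put $\xi_{k_n+j}=V_{N(n)}\xi_j^n$ for $0\le j\le n$. The map $V_{N(n)}$ replaces each interval by $2^{k_{N(n)}}$ shrunken copies. So $(\xi_k)_{k\in\tau_n}$ is a chain, and all its intervals lie in levels $\D_l$ with $l\in\tau_{N(n)}$. These levels increase with $n$, so $(\xi_k)_{k\ge0}$ is an infinite chain. Let $A,B$ be its operators from Proposition~\ref{pro:AB}. Substitution gives $Bh_I^n=e_I^n\in H_\omega$, and the formula for $A$ is \eqref{eq:adjoint}.

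It remains to check that $A$ maps $Y_\omega$ into itself. Let $x\in H_\omega^N$. Then $BAx$ is the conditional expectation of $x$ given $\xi_0,\dots,\xi_k$, for all large $k$. By \eqref{eq:indep}, it vanishes unless $N=N(n)$ for some $n$. In that case it is a mean-zero function of $(\xi_k)_{k\in\tau_n}$, that is, an element of $B(H^n_\omega)$. Since $B$ is injective, $Ax\in H_\omega$.
\end{proof}

\section{Reduction to a scalar operator}\label{sec:scalar}

In this section we attach scalars to an operator on $Y_\omega$ and reduce the operator to any one of them in a single step.

Fix a free ultrafilter $\mathcal U$ on the non-negative integers. If $g\in H_0$, then $V_Ng\in H_\omega$ for all large $N$. So for $T\in\mathcal B(Y_\omega)$ we may define a bilinear form on $H_0$ by
\[
t(f,g)=\lim_{N\to\mathcal U}\langle V_Nf,TV_Ng\rangle.
\]
By \eqref{eq:V},
\begin{equation}\label{eq:t}
|t(f,g)|\le\|T\|\,\|f\|_{Y^*}\|g\|_Y.
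\end{equation}
The number $d_K=t(h_K,h_K)/|K|$ is the limit along $\mathcal U$ of the diagonal entries of $T$ at the indices $(N,K)$. Lemma~\ref{lem:blocks} gives $|d_K|\le\|T\|$.

\begin{dfn}
For a partition $\cP$, put $\tr_T(\cP)=\sum_{K\in\cP}|K|\,d_K$. A scalar $\lambda$ is a \emph{limit trace} of $T$ if $\tr_T(\cP_k)\to\lambda$ for some sequence of partitions $\cP_k$ whose mesh tends to $0$.
\end{dfn}

Since $|\tr_T(\cP)|\le\|T\|$, every operator has a limit trace.

\begin{lem}\label{lem:random}
Let $\cP_0\prec\dots\prec\cP_n$ be partitions of mesh at most $2^{-p}$. Choose the signs $\theta_K$ of a chain over them independently and uniformly at random, and let $(b_I)$ be its faithful Haar system. Then for $I\in\D_j$, $j\le n$, and $J\in\D_{\le n}$,
\[
\E\,t(b_I,b_J)=\langle h_I,h_J\rangle\tr_T(\cP_j),\qquad\Var t(b_I,b_J)\le2\|T\|^2\,2^{-p/2}.
\]
\end{lem}

\begin{proof}
\emph{The mean.} By \eqref{eq:bI}, $b_I=\sum_{K\in\cP_j}\beta_{I,K}h_K$ with $\beta_{I,K}=\theta_K\chi_{\Omega_{I,K}}$, where $\Omega_{I,K}$ is the event that $\xi_i=r_i(I)$ on $K$ for all $i<j$. This event prescribes the signs of the $j$ intervals of $\cP_0,\dots,\cP_{j-1}$ that contain $K$. It therefore has probability $|I|$, and for fixed $K$ different $I$ give disjoint events. Hence
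\[
\E\,\beta_{I,K}=0,\qquad\E\,\beta_{I,K}\beta_{J,K}=\langle h_I,h_J\rangle\quad(I,J\in\D_j,\ K\in\cP_j).
\]
If $K\ne K'$, say with $|K|\le|K'|$, then $\theta_K$ occurs exactly once in $\beta_{I,K}\beta_{J,K'}$, so this product has mean zero. Expanding $t(b_I,b_J)$ by bilinearity gives the formula for the mean.

\emph{The variance.} For $L\in\D_p$, put $f_L=\chi_Lb_I$ and $g_L=\chi_Lb_J$. These are random blocks with expectation zero, and they depend only on the signs $\theta_K$ with $K\subset L$. We have
\[
t(b_I,b_J)=\sum_{L,M\in\D_p}Z_{L,M},\qquad Z_{L,M}=t(f_L,g_M).
\]
The variables $Z_{L,M}$ and $Z_{L',M'}$ are uncorrelated unless $\{L,M\}=\{L',M'\}$. Indeed, if the two sets are disjoint, the variables are independent. If the sets meet but differ, one of the four indices differs from the other three. Averaging over the signs inside that interval then annihilates both the variable containing it and the product of the two variables. Consequently,
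\begin{equation}\label{eq:var}
\Var t(b_I,b_J)\le2\,\E\sum_{L,M}Z_{L,M}^2.
\end{equation}

We bound the last sum for every choice of signs. Let $a=\|\chi_L\|_X$, which is the same for all $L\in\D_p$, and let $a^*=2^{-p}/a$. All sums $\sum_L\pm f_L$ and $\sum_M\pm g_M$ are blocks. Hence \eqref{eq:t} and Lemma~\ref{lem:blocks} give
\[
|Z_{L,M}|\le\|T\|\,2^{-p},\qquad\sum_L|Z_{L,M}|\le\|T\|\,a,\qquad\sum_M|Z_{L,M}|\le\|T\|\,a^*.
\]
Since $\min(a,a^*)\le2^{-p/2}$, it follows that
\[
\sum_{L,M}Z_{L,M}^2\le\|T\|\,2^{-p}\sum_{L,M}|Z_{L,M}|\le\|T\|^2\min(a,a^*)\le\|T\|^2\,2^{-p/2}.
\]
Together with \eqref{eq:var}, this proves the lemma.
\end{proof}

\begin{thm}\label{thm:scalar}
Suppose that $(r_n)$ is weakly null in $Y$, and let $\lambda$ be a limit trace of $T\in\mathcal B(Y_\omega)$. For every $\eta>0$ there are contractions $A,B$ on $Y_\omega$ with $\|ATB-\lambda\Id\|\le\eta$. If $\lambda\ne0$, the identity factors through $T$ with constant $(1/|\lambda|)^+$.
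\end{thm}

\begin{proof}
Choose numbers $\eta_n>0$ with
\begin{equation}\label{eq:eta}
\sum_{(n,I),(m,J)\in\D_\omega}\frac{\eta_{\max(n,m)}}{|I|\,|J|}\le\eta.
\end{equation}
This is possible because each $\eta_n$ occurs in only finitely many terms.

Fix $n$. For any $p$, there are partitions $\cP_0\prec\dots\prec\cP_n$ of mesh at most $2^{-p}$ with $|\tr_T(\cP_j)-\lambda|<\eta_n/2$ for all $j$. If $p$ is large, Lemma~\ref{lem:random} and Chebyshev's inequality show that, with positive probability, all the variables $t(b_I,b_J)$, $I,J\in\D_{\le n}$, lie within $\eta_n/2$ of their means. So there is a chain $(\xi_j^n)_{j=0}^n$ whose faithful Haar system satisfies
\begin{equation}\label{eq:finite}
|t(b_I^n,b_J^n)-\lambda\langle h_I,h_J\rangle|<\eta_n,\qquad I,J\in\D_{\le n}.
\end{equation}

Next we choose $N(0)<N(1)<\cdots$ inductively, so that the $n$th chain lies in $Y_{N(n)}$ and the functions $e_I^n=V_{N(n)}b_I^n$ satisfy
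\begin{equation}\label{eq:matrix}
|\langle e_I^n,Te_J^m\rangle-\lambda\langle h_I^n,h_J^m\rangle|<\eta_{\max(n,m)},\qquad(n,I),(m,J)\in\D_\omega.
\end{equation}
At step $n$ there are finitely many new inequalities. By \eqref{eq:finite}, those involving only the index $n$ hold for all $N(n)$ in a member of $\mathcal U$, hence for infinitely many $N(n)$. The others require $\langle e_I^n,Te_J^m\rangle$ and $\langle e_J^m,Te_I^n\rangle$ to be small for $m<n$. By Lemma~\ref{lem:weak}, they hold for all large $N(n)$. So a suitable $N(n)$ exists.

Let $A,B$ be given by Proposition~\ref{pro:transfer}, and put $R=ATB-\lambda\Id$. The left side of \eqref{eq:matrix} equals $|\langle h_I^n,Rh_J^m\rangle|$. For $x\in H_\omega$,
\[
Rx=\sum_{(n,I),(m,J)\in\D_\omega}\frac{\langle h_J^m,x\rangle\,\langle h_I^n,Rh_J^m\rangle}{|I|\,|J|}\,h_I^n.
\]
The basis vectors are blocks, so they have norm at most $1$ in $Y$ and in $Y^*$. Thus \eqref{eq:eta} gives $\|R\|\le\eta$.

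Finally, if $\eta<|\lambda|$, then $ATB$ has an inverse $W$ with $\|W\|\le1/(|\lambda|-\eta)$, and $\Id=(WA)TB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i), (ii) and the statement on ideals]
Let $\lambda$ be a limit trace of $T$. Then $1-\lambda$ is a limit trace of $\Id-T$, and $\max(|\lambda|,|1-\lambda|)\ge1/2$. So (i) follows from Theorem~\ref{thm:scalar}. If $T$ has $\delta$-large positive diagonal, then $d_K\ge\delta$ for all $K$. Hence $\lambda\ge\delta$, and (ii) follows as well.

The set $\mathcal M_{Y_\omega}$ does not contain $\Id$, is stable under left and right multiplication, and contains every proper ideal. To see that it is closed under addition, suppose that $\Id=A(T_1+T_2)B$. By (i), the identity factors through $AT_1B$ or through $\Id-AT_1B=AT_2B$, hence through $T_1$ or $T_2$.
\end{proof}

\section{Reduction to a positive trace}\label{sec:signs}

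It remains to treat a large diagonal whose entries have both signs. By Theorem~\ref{thm:scalar}, we need not make all entries positive. One positive limit trace is enough.

\begin{pro}\label{pro:signs}
Let $T\in\mathcal B(Y_\omega)$ have $\delta$-large diagonal, and let $0<\varepsilon<1$. There is a diagonal operator $D$ on $Y_\omega$ with $\|D\|\le2$, and $\|D\|\le1$ in the Hardy case, such that $TD$ has a limit trace $\lambda\ge(1-\varepsilon)\delta-\varepsilon\|T\|$.
\end{pro}

\begin{proof}
We have $\delta\le|d_K|\le\|T\|$ for all $K\in\D$. Let $G$ be the Borel set of points that lie in infinitely many $K$ with $d_K\ge\delta$. Each point outside $G$ lies in infinitely many $K$ with $d_K\le-\delta$. Choose $l$ and a union $F$ of intervals from $\D_l$ such that $|F\triangle G|<\varepsilon$. Put
\[
\sigma_K=
\begin{cases}
\phantom{-}0,&|K|>2^{-l},\\
\phantom{-}1,&|K|\le2^{-l},\ K\subset F,\\
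-1,&|K|\le2^{-l},\ K\cap F=\emptyset,
\end{cases}
\qquad\text{and}\qquad Dh_K^n=\sigma_Kh_K^n.
\]
The sets $\cT_\pm=\{(n,K)\in\D_\omega:\pm\sigma_K\ge0\}$ satisfy the hypothesis of Lemma~\ref{lem:stop}, and $D=Q_{\cT_+}-Q_{\cT_-}$. That lemma gives both bounds on $\|D\|$. Moreover,
\[
\tr_{TD}(\cP)=\sum_{K\in\cP}|K|\,\sigma_Kd_K
\]
for every partition $\cP$.

Call $K$ \emph{good} if $\sigma_Kd_K\ge\delta$. Each point outside $F\triangle G$ lies in infinitely many good intervals. Fix $p$, and consider the maximal members of the family of good intervals of length at most $2^{-p}$. They are pairwise disjoint and cover the complement of $F\triangle G$. So finitely many of them have total measure greater than $1-\varepsilon$. Complete these in any way to a partition $\cP_p$ of mesh at most $2^{-p}$. Then
\[
\tr_{TD}(\cP_p)\ge(1-\varepsilon)\delta-\varepsilon\|T\|.
\]
Let $\lambda$ be any cluster point of the bounded sequence $(\tr_{TD}(\cP_p))_p$.
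\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iii)]
Let $0<\delta'<\delta$. Apply Proposition~\ref{pro:signs} with $\varepsilon$ so small that $\lambda>\delta'$. By Theorem~\ref{thm:scalar}, $\Id=A(TD)B$ for some $A,B$ with $\|A\|\|B\|\le1/\delta'$. Thus $\Id=AT(DB)$, where $\|A\|\|DB\|$ is at most $2/\delta'$, and at most $1/\delta'$ in the Hardy case.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA}
A.~Acuaviva and P.~Acuaviva,
\emph{Mathematical discovery in the wild: AI-guided proofs in Banach space theory},
arXiv:2607.17388.

\bibitem{AEI}
D.~G.~Austin, G.~A.~Edgar and A.~Ionescu Tulcea,
\emph{Pointwise convergence in terms of expectations},
Z. Wahrscheinlichkeitstheorie verw. Gebiete \textbf{30} (1974), 17--26.

\bibitem{BRS}
J.~Bourgain, H.~P.~Rosenthal and G.~Schechtman,
\emph{An ordinal $L^p$-index for Banach spaces, with application to complemented subspaces of $L^p$},
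Ann. of Math. (2) \textbf{114} (1981), 193--228.

\bibitem{DJ}
D.~Dosev and W.~B.~Johnson,
\emph{Commutators on $\ell_\infty$},
Bull. Lond. Math. Soc. \textbf{42} (2010), 155--169.

\bibitem{GG}
J.~L.~B.~Gamlen and R.~J.~Gaudet,
\emph{On subsequences of the Haar system in $L_p[0,1]$ $(1<p<\infty)$},
Israel J. Math. \textbf{15} (1973), 404--413.

\bibitem{KM}
K.~Konstantos and P.~Motakis,
\emph{Orthogonal factors of operators on the Rosenthal $X_{p,w}$ spaces and the Bourgain--Rosenthal--Schechtman $R^p_\omega$ space},
arXiv:2401.09583.

\bibitem{KM2}
K.~Konstantos and P.~Motakis,
\emph{Coordinate systems and distributional embeddings in Bourgain--Rosenthal--Schechtman spaces: a framework for operator reduction},
arXiv:2510.24487.

\bibitem{KMS}
K.~Konstantos, P.~Motakis and T.~Speckhofer,
\emph{Bourgain--Rosenthal--Schechtman spaces in rearrangement-invariant and Hardy spaces},
arXiv:2610.13833.

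\bibitem{KS}
K.~Konstantos and T.~Speckhofer,
\emph{Factorization in independent sums of Haar system Hardy spaces},
arXiv:2507.18600.

\bibitem{L}
R.~Lechner,
\emph{Dimension dependence of factorization problems: Hardy spaces and $SL_n^\infty$},
arXiv:1802.02857.

\bibitem{LMMS1}
R.~Lechner, P.~Motakis, P.~F.~X.~M\"uller and Th.~Schlumprecht,
\emph{The space $L_1(L_p)$ is primary for $1<p<\infty$},
Forum Math. Sigma \textbf{10} (2022), e32.

\bibitem{LMMS2}
R.~Lechner, P.~Motakis, P.~F.~X.~M\"uller and Th.~Schlumprecht,
\emph{Multipliers on bi-parameter Haar system Hardy spaces},
arXiv:2310.13089.

\bibitem{LS}
R.~Lechner and T.~Speckhofer,
\emph{Factorization in Haar system Hardy spaces},
arXiv:2310.10572.

\bibitem{Sp}
T.~Speckhofer,
\emph{Dimension dependence of factorization problems: Haar system Hardy spaces},
arXiv:2407.05187.

\end{thebibliography}

\end{document}
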